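\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\newcommand{\vbl}{\operatorname{vbl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{Exact learning of CNF formulas from uniform solutions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Yang, Yu, and Zhang proved that Valiant's algorithm exactly learns two classes of $k$-CNF formulas from few uniform solutions: (1) formulas with bounded clause intersections in the local lemma regime, from $O(\log n)$ samples; and (2) random formulas of density up to $2^{k-\widetilde O(k^{4/5})}$, from $\widetilde O(n^{\exp(-\sqrt k)})$ samples. We give a short, self-contained proof of both statements. A single counting inequality replaces their revealing processes. The proof also weakens the degree condition in (1) and extends (2) to density $2^k/(100k^3)$.
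\end{abstract}

\section{Introduction}

A CNF formula $\Phi=(V,\cC)$ consists of $n$ Boolean variables $V$ and a family $\cC$ of clauses, each a disjunction of literals. Throughout, every clause $c$ has a set $\vbl(c)$ of at most $k$ variables, $n\ge k$, and $\log$ means $\log_2$. If $\Phi$ is satisfiable, we write $\mu_\Phi$ for the uniform distribution on its solutions. To learn $\Phi$ \emph{exactly} is to produce, from independent samples of $\mu_\Phi$, a CNF formula with the same solutions. The algorithm under study goes back to Valiant.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Valiant's algorithm}~\cite{Val84}.
Given $T$ samples, list the $2^k\binom nk$ clauses on $k$ distinct variables, and output the conjunction of those that no sample violates. This takes time $O_k(n^kT)$.}}
\end{center}

Feng, Yang, Yu, and Zhang~\cite{FYYZ25} showed that it needs very few samples on two classes of formulas. Their main result comprises three upper bounds: for sublinear clause intersections, for linear clause intersections, and for random formulas. We prove all three, with somewhat better parameters. Their information-theoretic lower bounds are separate results, which we do not revisit.

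\subsection{Our results: Formulas with bounded intersections}

In a \emph{$(k,d,s)$-CNF formula}, each clause has exactly $k$ distinct variables, each variable lies in at most $d$ clauses, and any two clauses have at most $s$ variables in common.

\begin{theorem}\label{thm:bounded}
Let $k,d\ge1$ and $s\ge0$ be integers with
\begin{equation}\label{eq:condition}
k\ \ge\ \log d+\sqrt{sk}+6\log k+8 .
\end{equation}
For every $(k,d,s)$-CNF formula and every $\delta\in(0,1)$, Valiant's algorithm learns the formula exactly with probability at least $1-\delta$, using $T=O(k2^k\log\frac n\delta)$ samples and $O_k(n^kT)$ time.
\end{theorem}

This contains both bounded-intersection theorems of~\cite{FYYZ25}.
\begin{itemize}
\item For $s=k^{1-\eta}$, condition~\eqref{eq:condition} reads $k\ge\log d+k^{1-\eta/2}+O(\log k)=\log d+o(k)$.
\item For $s=\zeta k$, it reads $k\ge(\log d+6\log k+8)/(1-\sqrt\zeta)$. The coefficient of $\log d$ in~\cite{FYYZ25} is $1/(1-\sqrt{2\zeta})$ for $\zeta<3-2\sqrt2$ and $2/(1-\zeta)$ otherwise. Both exceed $1/(1-\sqrt\zeta)$.
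\end{itemize}

\subsection{Our results: Random formulas near the satisfiability threshold}

The random formula $\Phi(k,n,m)$ of density $\alpha$ has $m=\lfloor\alpha n\rfloor$ clauses with $k$ positions each. Every position independently receives one of the $2n$ literals, uniformly at random. In particular, a variable may be repeated within a clause.

\begin{theorem}\label{thm:random}
Fix $k\ge20$ and $0<\alpha\le 2^k/(100k^3)$, and let
\[
\gamma\triangleq 48k^3\alpha\,2^{-k}+17k\,2^{-k/2}<1 .
\]
With probability $1-o(1/n)$, the formula $\Phi(k,n,\lfloor\alpha n\rfloor)$ is satisfiable and has the following property. For every $\delta\in(0,1)$, Valiant's algorithm learns it exactly with probability at least $1-\delta$, using $T=O(k2^kn^{\gamma}\log\frac n\delta)$ samples and $O_k(n^kT)$ time.
\end{theorem}

For $k\ge50$ we have $34k\,\e^{\sqrt k}\le2^{k/2}$. Hence $\gamma\le\exp(-\sqrt k)$ whenever $k\ge 50$ and $\alpha\le 2^k\e^{-\sqrt k}/(100k^3)$. This gives the theorem of~\cite{FYYZ25}, which obtains the exponent $\exp(-\sqrt k)$ for $k\ge10^5$ and $\alpha\le 2^{k-30k^{4/5}\log k}/(2^{10}\e^2k^8)$.

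\subsection{Related works and open problems}

\paragraph{Related works}
The reduction of exact learning to a lower bound on marginals (Proposition~\ref{prop:valiant}) is taken from~\cite{FYYZ25}, where the underlying notion is traced to work on pairwise constraints~\cite{BGS14,BCSV20}. Three more ideas come from~\cite{FYYZ25}: satisfying a troublesome clause by pinning an extra variable, declaring pinned variables bad, and satisfying clauses through variables private to them. The follow-up paper~\cite{FYZ26} analyzes approximate learning of bounded-degree formulas.

Our tools are standard. Lemma~\ref{lem:lll} is the induction behind the Lov\'asz local lemma~\cite{EL75}, in the conditional form used in~\cite{HSS11}. Inequality~\eqref{eq:johnson} is the Johnson bound~\cite{Joh62}. Growing a set of bad variables from those of high degree is a common step in sampling algorithms for random formulas~\cite{GGGY21,HWY23,CLWYY25}. Closest to our Section~\ref{sec:random} is the sampler of He, Li, and Yang~\cite{HLY26}. It also uses expansion, an incidence bound for connected sets, bad components of logarithmic size, and Hall's theorem to give each bad clause many private variables. We prove the versions we need, using the stopping argument of Aizenman and Lebowitz~\cite{AL88} for the component bound. Our contribution is to show that these facts, combined through Lemma~\ref{lem:pin}, already yield the learning theorems.

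\paragraph{Open problems}
It is asked in~\cite{FYYZ25} whether random formulas can be learned at density $2^k/\mathrm{poly}(k)$, and whether a sub-polynomial number of samples suffices. Theorem~\ref{thm:random} answers the first question. Appendix~\ref{app:subpoly}, which is not needed for the theorems above, answers the second by replacing $\gamma$ with any constant $\varepsilon>0$. We leave open the precise sample complexity, and whether the term $\sqrt{sk}$ in~\eqref{eq:condition} can be reduced.

\section{Technical overview}

A \emph{pinning} $\sigma$ is an assignment to a subset of $V$. It \emph{satisfies} a clause if it makes one of its literals true. We write $\mu_\Phi(\sigma)$ for the probability that a uniform solution extends $\sigma$, and call $\sigma$ \emph{feasible} if $\mu_\Phi(\sigma)>0$.

\begin{definition}[Resilience~\cite{FYYZ25}]
A satisfiable formula $\Phi$ is \emph{$\theta$-resilient} if $\mu_\Phi(\sigma)\ge\theta$ for every feasible pinning $\sigma$ of $k$ variables.
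\end{definition}

\subsection{From resilience to sample complexity}

\begin{proposition}\label{prop:valiant}
Given $T\ge\theta^{-1}\ln((2n)^k/\delta)$ samples, Valiant's algorithm learns a $\theta$-resilient formula exactly with probability at least $1-\delta$.
\end{proposition}

\begin{proof}
Except with probability $(2n)^k\e^{-\theta T}\le\delta$, every feasible pinning of $k$ variables appears in some sample. The output then forbids exactly the infeasible pinnings of $k$ variables, so it accepts every solution. A non-solution violates some clause $c$. Its restriction to any $k$ variables that include $\vbl(c)$ is infeasible, so the output rejects it.
\end{proof}

\subsection{How we establish resilience}

In~\cite{FYYZ25}, $\mu_\Phi(\sigma)$ is expanded by the chain rule over variables. The conditional marginals are then controlled by revealing other variables. For random formulas, this requires an adaptive exploration with frozen and blocked clauses, a tail bound for the explored region, and a final elimination procedure.

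We instead bound the probability of a whole pinning $\tau$ at once. Deleting all clauses that meet $\tau$ can only increase the number of solutions, and it leaves the pinned variables free. We impose $\tau$ and then restore the deleted clauses one by one, with the local lemma bounding the cost of each (Lemma~\ref{lem:pin}). It remains to choose $\tau$ extending $\sigma$. For bounded intersections, we pin one extra variable. For random formulas, we pin the at most $k$ bad components that meet $\sigma$, and sum over their satisfying assignments.

\section{Resilience in the local lemma regime}

In this section we prove the following lemma. With Proposition~\ref{prop:valiant}, it gives Theorem~\ref{thm:bounded}.

\begin{lemma}\label{lem:bounded}
Under~\eqref{eq:condition}, every $(k,d,s)$-CNF formula is $2^{-k-3}$-resilient.
\end{lemma}

\subsection{Preliminaries: the local lemma}

Let $\PP$ be the uniform distribution on all assignments of $V$. We identify a family of clauses (repetitions allowed) with the event that all its members are satisfied. A clause \emph{meets} $U\subseteq V$ if it has a variable in $U$. Given a set $G\subseteq V$, define the weight $w(c)\triangleq2^{-|\vbl(c)\cap G|}$. A family $\cF$ is \emph{$G$-light} if
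\[
\sum_{c\in\cF:\ v\in\vbl(c)}w(c)\ \le\ \frac1{4k}\qquad\text{for every }v\in G .
\]
Nothing is required of the variables outside $G$. Subfamilies of a $G$-light family are $G$-light.

\begin{lemma}\label{lem:lll}
Suppose that $\cF\cup\cA$ is $G$-light, $\cF$ is satisfiable, and every clause of $\cA$ meets $G$. Then
\[
\PP[\cA\mid\cF]\ \ge\ \prod_{c\in\cA}\bigl(1-2w(c)\bigr)\ >\ 0 .
\]
\end{lemma}

\begin{proof}
We show by induction on $|\cF|$ that $\PP[\neg c\mid\cF]\le2w(c)$ for every satisfiable $G$-light family $\cF$ and every clause $c$. Let $\cF_1$ consist of the clauses of $\cF$ that meet $\vbl(c)\cap G$, and let $\cF_0=\cF\setminus\cF_1$. The variables of $\vbl(c)\cap G$ are absent from $\cF_0$, so $\PP[\neg c\mid\cF_0]\le w(c)$. This suffices if $\cF_1$ is empty. Otherwise the induction hypothesis applies to $\cF_0$, and by lightness
\[
\PP[\cF_1\mid\cF_0]\ \ge\ 1-2\sum_{c'\in\cF_1}w(c')\ \ge\ 1-\frac{2k}{4k}=\frac12 .
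\]
Hence $\PP[\neg c\mid\cF]\le\PP[\neg c\mid\cF_0]/\PP[\cF_1\mid\cF_0]\le2w(c)$.

Now add the clauses of $\cA$ to $\cF$ one at a time. Each meets $G$ and so has weight at most $1/(4k)$. Thus the family stays satisfiable, and the product bound follows.
\end{proof}

\subsection{A general lower bound for pinnings}

\begin{lemma}\label{lem:pin}
Let $\Phi$ be satisfiable, let $\tau$ be a pinning of $K\subseteq V$, and let $G\subseteq V\setminus K$. Suppose that the clauses not satisfied by $\tau$ form a $G$-light family. Let $\cA$ consist of those among them that meet $K$, and suppose that every clause of $\cA$ meets $G$. Then
\[
\mu_\Phi(\tau)\ \ge\ 2^{-|K|}\prod_{c\in\cA}\bigl(1-2w(c)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\cF$ consist of the clauses of $\Phi$ that do not meet $K$. Obtain $\cA'$ from $\cA$ by erasing all literals on variables outside $G$. This preserves weights, so $\cF\cup\cA'$ is $G$-light. The event $\tau\wedge\cA'\wedge\cF$ implies $\Phi$, which in turn implies $\cF$. Since $\cA'$ and $\cF$ involve no variable of $K$,
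\[
\mu_\Phi(\tau)=\frac{\PP[\tau\wedge\Phi]}{\PP[\Phi]}\ \ge\ \frac{\PP[\tau\wedge\cA'\wedge\cF]}{\PP[\cF]}=2^{-|K|}\,\PP[\cA'\mid\cF].
\]
Now apply Lemma~\ref{lem:lll}.
\end{proof}

In both applications we use the following remark: \emph{a feasible pinning can be made to satisfy any one clause of $\Phi$ by pinning at most one more variable.} Indeed, extend the pinning to a solution, and pin a variable through which this solution satisfies the clause.

\subsection{Bounded intersections (Proof of Lemma~\ref{lem:bounded})}

\begin{proof}
By~\eqref{eq:condition} we have $d2^{-k}\le1/(4k)$, so Lemma~\ref{lem:lll} with $G=V$ and $\cF=\emptyset$ shows that $\Phi$ is satisfiable. We may assume $\cC\ne\emptyset$. Put $h=k-\sqrt{sk}\ge\log d+6\log k+8$, and note that $s<k$ and $k-s\ge h$.

Let $\sigma$ be a feasible pinning of a $k$-set $S$. Call a clause \emph{heavy} if it has at least $t=\lfloor\sqrt{sk}\rfloor+1$ variables in $S$. Suppose there are $M$ heavy clauses. Choose $t$ such variables from each, and let $x_v$ count how often $v\in S$ is chosen. By Cauchy--Schwarz,
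\begin{equation}\label{eq:johnson}
(Mt)^2\ \le\ k\sum_{v\in S}x_v^2\ \le\ k\,(Mt+M^2s).
\end{equation}
Since $t^2-sk\ge1$, this gives $M\le kt\le k^2$.

Let $c_0$ be a clause with the most variables in $S$. Extend $\sigma$ to a pinning $\tau$ that satisfies $c_0$, on a set $K$ of at most $k+1$ variables, and put $G=V\setminus K$. Any clause $c\ne c_0$ obeys
\[
2|\vbl(c)\cap S|\ \le\ |\vbl(c)\cap S|+|\vbl(c_0)\cap S|\ \le\ k+s .
\]
So $c$ has at least $(k-s)/2-1\ge h/2-1>0$ variables in $G$. If it is not heavy, it has at least $h-1$. Therefore, for every $v\in V$,
\[
\sum_{c\ne c_0:\ v\in\vbl(c)}w(c)\ \le\ d\,2^{1-h}+k^2\,2^{1-h/2}\ \le\ \frac1{128k^6}+\frac1{8k}\ \le\ \frac1{4k}.
\]
Taking $v\in G$ shows that Lemma~\ref{lem:pin} applies. Summing over $v\in K$ shows that its family $\cA$ has total weight at most $(k+1)/(4k)\le3/8$. Hence $\mu_\Phi(\sigma)\ge\mu_\Phi(\tau)\ge2^{-k-1}(1-2\cdot\frac38)=2^{-k-3}$.
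\end{proof}

\section{Resilience of random formulas}\label{sec:random}

Fix $k$ and $\alpha$ as in Theorem~\ref{thm:random}, and set
\[
L\triangleq\lceil\log n\rceil,\qquad \Delta\triangleq3k^2\alpha+k+3 .
\]
We take $n$ large, so that $L\ge2k$. Since $k+3\le2^k/(800k)$ for $k\ge20$, we have $\Delta\le2^k/(32k)$.

\subsection{Two properties of random formulas}

The \emph{degree} $\deg(v)$ is the number of positions holding $v$ or $\neg v$. The \emph{volume} of $U\subseteq V$ is $\vol(U)=\sum_{v\in U}\deg(v)$. For a family $\cF\subseteq\cC$, let $\vbl(\cF)$ be the set of its variables. Connected families and components are defined by joining clauses that share a variable.

\begin{property}[Expansion]\label{prop:expansion}
Every $\cF\subseteq\cC$ with $|\cF|\le kL$ has $|\vbl(\cF)|\ge(k-2)|\cF|$.
\end{property}

\begin{property}[Bounded volume]\label{prop:volume}
Every connected $\cF\subseteq\cC$ with $|\cF|\le kL$ has $\vol(\vbl(\cF))\le\Delta\max\{|\cF|,L\}$.
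\end{property}

Theorem~\ref{thm:random} follows from Proposition~\ref{prop:valiant} and the next two lemmas.

\begin{lemma}\label{lem:typical}
With probability $1-o(1/n)$, the formula $\Phi(k,n,m)$ has Properties~\ref{prop:expansion} and~\ref{prop:volume}.
\end{lemma}

\begin{lemma}\label{lem:random}
A formula with Properties~\ref{prop:expansion} and~\ref{prop:volume} is satisfiable and $2^{-k-2}n^{-\gamma}$-resilient.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
If $j\le kL$ clauses violate Property~\ref{prop:expansion}, then at least $2j+1$ of their $kj$ positions repeat the variable of an earlier one. Given the earlier positions, a repetition has probability at most $k^2L/n$. So the property fails with probability at most
\[
\sum_{j\ge1}(\alpha n)^j\,2^{kj}\,(k^2L/n)^{2j+1}=O_{k,\alpha}(L^3/n^2).
\]

For Property~\ref{prop:volume}, put $\lambda=k^2\alpha$. A random clause meets a fixed clause with probability at most $k^2/n$. By a union bound over spanning trees, the expected number of connected families of $j$ clauses is at most
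\[
\binom mj\,j^{j-2}\,(k^2/n)^{j-1}\ \le\ n(\e\lambda)^j\ \le\ n\,\e^{\lambda j}.
\]
Condition on the clauses of one such family $\cF$. Then $\vol(\vbl(\cF))=kj+Y$, where $Y$ counts the positions outside $\cF$ whose variable lies in $\vbl(\cF)$. These positions are still independent and uniform, so $\EE[2^Y]\le(1+kj/n)^{km}\le\e^{\lambda j}$. By Markov's inequality, the expected number of connected families of size $j$ with $Y\ge3\lambda j+3L$ is at most
\[
n\,\e^{2\lambda j}\,2^{-3\lambda j-3L}\ \le\ n^{-2}.
\]
Summing over $j\le kL$, and using $kj+3\lambda j+3L\le\Delta\max\{j,L\}$, completes the proof.
\end{proof}

\subsection{Verifying resilience (Proof of Lemma~\ref{lem:random})}\label{sec:verify}

Fix a formula with the two properties, and any set $S$ of $k$ variables.

\paragraph{Bad clauses}
Let $V_0=S\cup\{v:\deg(v)>2\Delta\}$. Start with $\cB=\emptyset$. While some clause outside $\cB$ has at most $k-3$ variables outside $V_0\cup\vbl(\cB)$, add it to $\cB$. When the process stops, call the clauses of $\cB$ \emph{bad} and the others \emph{good}, and put $G=V\setminus(V_0\cup\vbl(\cB))$.

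Bad clauses do not meet $G$. Good clauses have at least $k-2$ variables in $G$, and so have weight at most $2^{2-k}$. Variables of $G$ have degree at most $2\Delta$, and $2\Delta\cdot2^{2-k}\le1/(4k)$. Hence \emph{$\cC$ is $G$-light}.

\paragraph{Every component of $\cB$ has fewer than $L$ clauses}
Otherwise, consider the first moment at which some component $\cF$ has $j\ge L$ clauses. The clause just added joined at most $k$ components, so $j\le k(L-1)+1\le kL$. Each clause brought in at most $k-3$ new variables outside $V_0$, so $|\vbl(\cF)\setminus V_0|\le(k-3)j$. By Property~\ref{prop:expansion}, at least $j$ variables of $\cF$ lie in $V_0$. At least $j-k\ge j/2$ of them have degree greater than $2\Delta$. Thus $\vol(\vbl(\cF))>\Delta j$, contradicting Property~\ref{prop:volume}.

\paragraph{Private variables}
Apply Hall's marriage theorem to each component of $\cB$, with $k-2$ copies of each clause. Hall's condition is Property~\ref{prop:expansion}. We obtain pairwise disjoint sets
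\[
P_c\subseteq\vbl(c),\qquad |P_c|=k-2\qquad(c\in\cB).
\]
In particular, $\cB$ is satisfiable. By Lemma~\ref{lem:lll}, applied with $\cF=\cB$ and with $\cA$ the good clauses, so is $\Phi$.

\paragraph{Putting the pieces together}
Let $\sigma$ be a feasible pinning of $S$. Let $\cB_S$ be the union of the components of $\cB$ that meet $S$, and let $K=S\cup\vbl(\cB_S)$. Then $K$ is disjoint from $G$, and every bad clause that meets $K$ belongs to $\cB_S$. Moreover,
\begin{equation}\label{eq:size}
|\cB_S|\le kL,\qquad \vol(K)\le k\Delta L .
\end{equation}
For the second bound, apply Property~\ref{prop:volume} once for each $v\in S$ of positive degree. Use the component of $\cB$ containing $v$ if there is one, and any single clause containing $v$ otherwise.

Suppose a pinning $\tau$ of $K$ satisfies $\cB_S$. The clauses that meet $K$ and are not satisfied by $\tau$ are good, and there are at most $\vol(K)$ of them. So Lemma~\ref{lem:pin} gives
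\begin{equation}\label{eq:each}
\mu_\Phi(\tau)\ \ge\ 2^{-|K|}\,(1-2^{3-k})^{k\Delta L}.
\end{equation}

It remains to count such pinnings that extend $\sigma$. Choose $c_0\in\cB_S$ maximizing $|P_{c_0}\cap S|$. Extend $\sigma$ to a pinning $\sigma'$ that satisfies $c_0$, on a set $S'\subseteq K$ of at most $k+1$ variables. (If $\cB_S$ is empty, take $\sigma'=\sigma$.) The private sets are disjoint, so every other $c\in\cB_S$ has $|P_c\cap S|\le k/2$, and hence
\begin{equation}\label{eq:private}
|P_c\setminus S'|\ \ge\ k/2-3 .
\end{equation}
Under a uniform assignment of $K\setminus S'$, these clauses are satisfied through the disjoint sets $P_c\setminus S'$ independently, each with probability at least $1-2^{3-k/2}$. Therefore at least $2^{|K|-k-1}(1-2^{3-k/2})^{kL}$ pinnings of $K$ extend $\sigma$ and satisfy $\cB_S$. Summing~\eqref{eq:each} over them gives
\[
\mu_\Phi(\sigma)\ \ge\ 2^{-k-1}\,(1-2^{3-k/2})^{kL}\,(1-2^{3-k})^{k\Delta L}\ \ge\ 2^{-k-1}\,2^{-\gamma L}\ \ge\ 2^{-k-2}\,n^{-\gamma}.
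\]
The second inequality uses $1-x\ge2^{-2x}$ for $x\in[0,\frac12]$, together with $16k\,2^{-k/2}+16k\Delta\,2^{-k}\le\gamma$, which holds because $16(k+3)\le2^{k/2}$. The third uses $2^L\le2n$ and $\gamma<1$. This proves Lemma~\ref{lem:random}, and with it Theorem~\ref{thm:random}. \qed

\appendix
\section{Sub-polynomial sample complexity}\label{app:subpoly}

Pinning only a small part of $K$ improves the exponent further.

\begin{theorem}
Fix $k\ge20$, $0<\alpha\le2^k/(100k^3)$, and $\varepsilon>0$. With probability $1-o(1/n)$, the formula $\Phi(k,n,\lfloor\alpha n\rfloor)$ is $n^{-\varepsilon}$-resilient. Thus Theorem~\ref{thm:random} holds with $\varepsilon$ in place of $\gamma$.
\end{theorem}

\begin{proof}
Join two variables if they share a clause, and let $N_t(v)$ be the ball of radius $t$ around $v$. We first claim that for all constants $t\ge0$ and $\xi>0$, with probability $1-o(1/n)$,
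\begin{equation}\label{eq:ball}
\vol(N_t(v))\le\xi L\qquad\text{for every }v\in V .
\end{equation}
In the proof of Lemma~\ref{lem:typical}, replace $2^Y$ by $z^Y$, where $z=\max\{\e,2^{6/\xi}\}$. Then $\EE[z^Y]\le\e^{(z-1)\lambda j}$, so the expected number of connected families of size $j$ with $Y\ge z\lambda j+\xi L/2$ is at most $nz^{-\xi L/2}\le n^{-2}$. Hence, with probability $1-o(1/n)$, every connected $\cF$ with $|\cF|\le kL$ satisfies
\[
\vol(\vbl(\cF))\le D|\cF|+\xi L/2,\qquad\text{where }D=z\lambda+k .
\]
Applying this to single clauses gives~\eqref{eq:ball} for $t=0$. For $t\ge1$ and $\deg(v)>0$, the clauses that meet $N_{t-1}(v)$ form a connected family whose variable set is $N_t(v)$. This family has at most $\vol(N_{t-1}(v))$ members, which by induction on $t$ we may assume is at most $\min\{1,\xi/(2D)\}L$. The claim follows.

Now put $\xi=\varepsilon/(4k+8)$ and choose $t$ with $2^{-t}k\Delta\le\xi$. Assume~\eqref{eq:ball} and Properties~\ref{prop:expansion} and~\ref{prop:volume}, and keep the notation of Section~\ref{sec:verify}. Independently for each $c\in\cB_S\setminus\{c_0\}$, choose $u_c\in P_c\setminus S'$ uniformly. By~\eqref{eq:private}, there are at least four choices. Start from $K'=S'$. As long as some such clause $c$ meets $K'$ and $u_c\notin K'$, add $u_c$ to $K'$. The final set satisfies $K'\subseteq K$.

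Suppose a variable $v$ at distance more than $t$ from $S'$ belongs to $K'$. Tracing its addition backwards gives distinct clauses $c_1,\dots,c_{t+1}$ with
\[
u_{c_1}=v,\qquad u_{c_{i+1}}\in\vbl(c_i)\setminus P_{c_i}\quad(1\le i\le t).
\]
Each variable lies in at most one private set, and $|\vbl(c)\setminus P_c|\le2$. So there are at most $2^t$ candidates for the sequence $u_{c_1},\dots,u_{c_{t+1}}$, and each occurs with probability at most $4^{-t}$. Thus $v\in K'$ with probability at most $2^{-t}$. By~\eqref{eq:ball} and~\eqref{eq:size},
\[
\EE[\vol(K')]\ \le\ (k+1)\xi L+2^{-t}k\Delta L\ \le\ \varepsilon L/4 .
\]

Fix an outcome with $\vol(K')\le\varepsilon L/4$. Extend $\sigma'$ to a pinning $\tau$ of $K'$ by setting each $u_c\in K'$ so as to satisfy $c$. Then $\tau$ satisfies every bad clause that meets $K'$. Since $|K'|\le k+\vol(K')$, Lemma~\ref{lem:pin} gives, for large $n$,
\[
\mu_\Phi(\sigma)\ \ge\ \mu_\Phi(\tau)\ \ge\ 2^{-|K'|}(1-2^{3-k})^{\vol(K')}\ \ge\ 2^{-k-\varepsilon L/2}\ \ge\ n^{-\varepsilon}.\qedhere
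\]
\end{proof}

\end{document}
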